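\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\HB}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\backslash}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Covol}{\operatorname{Covol}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dC}{d_{\rm Cyg}}
\newcommand{\weakstar}{\overset{*}\rightharpoonup}
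\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting chains in the Heisenberg group\\ by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parkkonen and Paulin that counts,
with a power saving, the arithmetic chains of Cygan diameter at least
$\epsilon$ in an orbit of a Picard modular group. A smoothed count of
horoballs solves a damped wave equation, whose energy decays by the
Poincar\'e inequality, and the theorem follows by integrating this count over
a complex geodesic line. We use no mixing, no Patterson--Sullivan measures and
no spectral decomposition. The argument also gives the equidistribution of the
centres of the chains and the Mertens formula for the Heisenberg group.
\end{abstract}

\section{Introduction}

Our purpose is to give an elementary proof of the counting and
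equidistribution theorem for arithmetic chains of Parkkonen and Paulin
\cite{PP1}. We refer to \cite{Gol} for the geometry of chains, and to
\cite{PP2} for counting results in variable negative curvature.

The \emph{hypersphere} is the set of points of $\PP_2(\CC)$ that are isotropic
for the Hermitian form $q=-z_0\overline{z_2}-z_2\overline{z_0}+|z_1|^2$. Its
points other than $\infty=[1:0:0]$ are the points
$[\frac12(|w|^2-iu):w:1]$ with $(w,u)\in\CC\times\RR$. They form the
Heisenberg group $\Heis_3$, which carries the Haar measure $d\lambda=dw\,du$
and the Cygan distance (see Section \ref{sec:geom}). A \emph{chain} is a circle
cut out on the hypersphere by a complex projective line. It is \emph{finite}
if it avoids $\infty$. Its \emph{centre} $\operatorname{cen}C$ is then the
image of $\infty$ by the involution of $\PSU_q$ that fixes $C$ pointwise.

Let $K$ be an imaginary quadratic field, with ring of integers $\OK$,
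discriminant $D_K$ and zeta function $\zeta_K$. Put $\omega=3$ if $D_K=-3$ and
$\omega=1$ otherwise, and let $\Ga_K=\PSU_q(\OK)$. Stabilisers are denoted by
subscripts. A chain $C_0$ is \emph{arithmetic} if its stabiliser in $\Ga_K$
has a dense orbit in $C_0$. For a finite index subgroup $G$ of $\Ga_K$, let
$\Covol_G(C_0)$ be the area, in curvature $-1$, of the quotient by $G_{C_0}$
of a disc bounded by $C_0$ in its projective line. Let $n_0$ be the order of
the pointwise stabiliser of $C_0$ in $G$, and $\delta_z$ the unit mass at $z$.

\begin{theo}\label{th:chains}
Let $C_0$ be an arithmetic chain and $G$ a finite index subgroup of $\Ga_K$.
There is $\kappa>0$ such that, as $\epsilon\to0$, the number of
$G_\infty$-orbits of chains in $G\cdot C_0$ with Cygan diameter at least
$\epsilon$ is
\[
\frac{96\,\zeta(3)\,\Covol_G(C_0)\,[(\Ga_K)_\infty:G_\infty]}
{|\OK^\times|\,|D_K|^{3/2}\,\zeta_K(3)\,n_0\,[\Ga_K:G]}\;
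\epsilon^{-4}\,\big(1+O(\epsilon^\kappa)\big)\,.
\]
Moreover, with the sum taken over finite chains,
\[
\frac{\omega\,n_0\,|D_K|^{5/2}\,\zeta_K(3)\,[\Ga_K:G]}
{96\,\zeta(3)\,\Covol_G(C_0)}\;\epsilon^4
\sum_{C\in G\cdot C_0,\ \operatorname{diam}C\ge\epsilon}
\delta_{\operatorname{cen}C}\;\weakstar\;\lambda\,.
\]
\end{theo}

The proof works in the complex hyperbolic space $\mathbb H^n_\CC$ for every
$n\geq2$, with curvature in $[-4,-1]$. It yields the geometric theorem of
\cite{PP1}, with an error term whether or not the lattice is arithmetic.

\begin{theo}\label{th:perp}
Let $\Ga$ be a lattice of isometries of $\mathbb H^n_\CC$ and
$M=\Ga\bs\mathbb H^n_\CC$. Let $H$ be a horoball centred at a parabolic fixed
point. Let $D$ be a complex geodesic line such that $\Ga_D\bs D$ has finite
area, with pointwise stabiliser of order $m^+$. Count the $\Ga_H$-orbits of
lines $D'\in\Ga\cdot D$ with $0<d(H,D')\le\ell$, each with multiplicity
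$|\Ga_H\cap\Ga_{D'}|^{-1}$. For some $\kappa>0$, as $\ell\to+\infty$, their
number is
\[
\frac{n-1}{\pi}\;\frac{\Vol(\Ga_H\bs H)\,\Vol(\Ga_D\bs D)}{m^+\,\Vol(M)}\;
e^{2n\ell}\,\big(1+O(e^{-\kappa\ell})\big)\,.
\]
\end{theo}

In \cite{PP1}, these results are deduced from the counting theorem for common
perpendiculars of \cite{PP2}, which relies on the exponential mixing of the
geodesic flow for its error term. The Bowen--Margulis and skinning measures
must then be computed. Our proof has two steps instead. In Section
\ref{sec:wave}, we count the horoballs containing a given point by a one-line
energy identity. In Section \ref{sec:lines}, we integrate this count over
$\Ga_D\bs D$. The part of a complex line of radius $R$ above the height $1/T$
has area exactly $\pi(R^2T-1)_+$, so one differentiation in $T$ counts the
lines and gives the constant. Theorem \ref{th:chains} is deduced in Section
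\ref{sec:chains}.

The use of a wave equation for counting is due to Lax and Phillips \cite{LP}.
The works closest to ours are those of Kontorovich \cite{Kon},
Kontorovich--Lutsko \cite{KL} and Lutsko \cite{Lut}. In real hyperbolic
spaces, they use a second order differential equation for horospherical
averages (see also Burger \cite{Bur}) and solve it with the spectral theorem.
Equation \eqref{eq:wave} below is a version of theirs. Integrating over the
quotient by a stabiliser and unfolding is the method of \cite{DRS,EM}, and the
energy functional is the textbook one for damped waves. What we add is that
these devices suffice, with a Poincar\'e inequality that we prove directly. We
do not try to optimise $\kappa$. Beyond basic geometry, the proof of Theorem
\ref{th:chains} quotes the theorem of Borel and Harish-Chandra and, only for
the value of the constant, Holzapfel's formula for the covolume of $\Ga_K$.

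In Section \ref{sec:mertens}, we replace $D$ by a horosphere and obtain the
Mertens formula of \cite{PP1}. Let $\mm$ be a nonzero ideal of $\OK$. Let
$\Ga_\mm$ be the image in $\Ga_K$ of the group of matrices in $\SU_q(\OK)$
whose first column lies in $\OK\times\mm\times\mm$. Let $\mathcal T_\mm(s)$ be
the set of $(a,\alpha,c)\in\OK\times\mm\times\mm$ that generate the ideal
$\OK$ and satisfy $\tr(a\overline c)=|\alpha|^2$ and $0<|c|^2\le s$. It is
preserved by the group $\Heis_3(\OK)$ of unipotent upper triangular matrices
in $\SU_q(\OK)$.

\begin{theo}\label{th:mertens}
There is $\kappa>0$ such that, as $s\to+\infty$,
\[
\operatorname{Card}\,\Heis_3(\OK)\bs\mathcal T_\mm(s)=
\frac{6\,\zeta(3)}{\pi\,|D_K|^{1/2}\,\zeta_K(3)\,[\Ga_K:\Ga_\mm]}\;
s^2\,\big(1+O(s^{-\kappa})\big)\,,
\]
and
\[
\frac{\pi\,|D_K|^{3/2}\,\zeta_K(3)\,[\Ga_K:\Ga_\mm]}{6\,\zeta(3)}\;s^{-2}
\sum_{(a,\alpha,c)\in\mathcal T_\mm(s)}\delta_{[a:\alpha:c]}
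\;\weakstar\;\lambda\,.
\]
\end{theo}

Our numerical constants differ from those printed in the arXiv version of
\cite{PP1}. Remark \ref{rem:const} accounts for the difference. We do not
treat the count of Hermitian cubic points given in \cite{PP1}.

\section{Complex hyperbolic spaces and their cusps}\label{sec:geom}

In this section, we fix the notation, which follows \cite{Gol} up to the
scaling of the metric, and we prove three elementary lemmas.

Let $X=\mathbb H^n_\CC$ be the set of $(w_0,w)\in\CC\times\CC^{n-1}$ whose
\emph{height} $t=2\Re w_0-|w|^2$ is positive, with the metric
$t^{-2}(|dw_0-dw\cdot\overline w|^2+t\,|dw|^2)$. When $n=2$, it embeds in
$\PP_2(\CC)$ by $(w_0,w)\mapsto[w_0:w:1]$, and its boundary is the
hypersphere. Put $u=-2\Im w_0$ and $b=\frac12\ln t$. The coordinates $(w,u,t)$
identify $X$ with $N\times\,]0,+\infty[$, where $N=\CC^{n-1}\times\RR$ is the
Heisenberg group, with law
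\[
(w,u)(w',u')=(w+w',\,u+u'+2\Im w\cdot\overline{w'})\,.
\]
Its left translations are isometries of $X$, and are complex affine in
$(w_0,w)$. The Cygan distance is the left invariant distance on $N$ with
$\dC((w,u),0)=(|w|^4+u^2)^{1/4}$. We write $d\lambda=dw\,du$ and
$\HB_s=\{t\ge s\}$.

Let $X_1,\dots,X_{2n-2}$ be the left invariant vector fields on $N$ that agree
at $0$ with the real coordinate vectors of $\CC^{n-1}$. Then
$\partial_b$, $\sqrt t\,X_j$, $2t\,\partial_u$ is an orthonormal frame of $X$,
so that
\begin{equation}\label{eq:lap}
d\mathrm{vol}=\tfrac12\,e^{-2nb}\,d\lambda\,db\,,\qquad
\Delta=\partial_b^2-2n\,\partial_b+t\sum_jX_j^2+4t^2\,\partial_u^2\,.
\end{equation}
A ball of radius $\rho$ has volume $O(e^{2n\rho})$.

A complex geodesic line is a nonempty intersection of $X$ with a complex
affine line. It is either \emph{vertical}, that is, $w$ is constant on it, or
\emph{finite}. A vertical line has area element $du\,dt/4t^2$.

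\begin{lemm}\label{lem:line}
A finite line $D$ has a unique highest point, which we write $(z,R^2)$ with
$z=z(D)\in N$ and $R=R(D)>0$. The projection of $D$ to $N$ lies within Cygan
distance $R$ of $z$, and
\[
\Area(D\cap\HB_{1/T})=k(R^2T)\,,\qquad\text{where }\;k(y)=\pi\,(y-1)_+\,.
\]
When $n=2$, the chain bounding $D$ has centre $z$ and diameter $2R$.
\end{lemm}

\begin{proof}
On the affine line containing $D$, the height is a strictly concave quadratic
function, so it has a unique maximum. After a translation, we may assume that
$z=0$. At the maximum, $dt=2\Re dw_0$ vanishes on the complex direction of
$D$. Hence $w_0=R^2/2$ on $D$. Thus $D$ is the disc $|w|<R$ of a complex line
in $\CC^{n-1}$, with $u=0$, $t=R^2-|w|^2$ and metric
$R^2(R^2-|w|^2)^{-2}|dw|^2$. For $R^2T\geq1$, the area of $\{t\ge1/T\}$ is
$\pi R^2\int_{1/T}^{R^2}t^{-2}dt=\pi(R^2T-1)$.

The points of the chain are at distance $R$ from $0$, and opposite ones are at
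distance $2R$. The involution fixing it is
$[z_0:z_1:z_2]\mapsto[R^2z_2/2:z_1:2z_0/R^2]$, which sends $\infty$ to $0$.
\end{proof}

From now on, $\Ga$ is a lattice of isometries of $X$ having $\infty$ as a
parabolic fixed point, and $M=\Ga\bs X$. We recall the structure of its cusps
(see for instance \cite{Bow}). The group $\Ga_\infty$ preserves $t$ and acts
faithfully, properly and cocompactly on $N$, preserving $\lambda$ and $\dC$.
For some $s\geq 1$, the horoballs $\ga\HB_s$ with $\ga\in\Ga/\Ga_\infty$ are
pairwise disjoint. The orbifold $M$ is the union of a compact set and finitely
many disjoint cusps, each of the same form as $\Ga_\infty\bs\HB_s$.

We write $f\ll g$ for $f=O(g)$. The implied constants and the exponent
$\kappa>0$ depend only on $\Ga$, on a base point $x_0\in X$ and later on $D$.
The value of $\kappa$ may decrease from one line to the next.

\begin{lemm}\label{lem:pack}
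For all $x\in X$ and $T\ge1$, the number of $\ga\in\Ga_\infty\bs\Ga$ with
$t(\ga x)\ge1/T$ is $O(T^n)$.
\end{lemm}

\begin{proof}
For such a $\ga$, the horoball $\ga^{-1}\HB_s$ is at distance at most
$\frac12\ln(sT)$ from $x$. It therefore contains a ball of radius $1$ lying in
$B(x,\frac12\ln(sT)+2)$. These balls are disjoint, and we compare volumes.
\end{proof}

\begin{lemm}[Poincar\'e inequality]\label{lem:poinc}
If $f$ is a smooth function on $M$ with compact support and mean
$\overline f$, then $\|f-\overline f\|_2\ll\|\nabla f\|_2$.
\end{lemm}

\begin{proof}
Fix a smooth function $\chi:M\to[0,1]$, supported in the interior of the
cusps, such that $1-\chi$ has compact support $M_0$. Fix a closed ball
$B\subset X$ whose image contains $M_0$. Let $g$ be $f$ minus its mean over
$B$. The Poincar\'e inequality in the ball $B$ gives
$\|g\|_{L^2(M_0)}\ll\|\nabla f\|_2$.

The function $h=\chi g$ is bounded and vanishes near the boundary of each
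cusp. Along each vertical ray of a cusp, an integration by parts gives
\[
n\int h^2\,e^{-2nb}\,db=\int h\,\partial_bh\;e^{-2nb}\,db\,.
\]
By \eqref{eq:lap} and the Cauchy--Schwarz inequality,
$n\|h\|_2\le\|\nabla h\|_2\ll\|\nabla f\|_2+\|g\|_{L^2(M_0)}$. Hence
$\|f-\overline f\|_2\le\|g\|_2\le\|h\|_2+\|g\|_{L^2(M_0)}\ll\|\nabla f\|_2$.
\end{proof}

\section{Counting horoballs with a damped wave equation}\label{sec:wave}

In this section, we prove the estimate on which everything else rests.

A \emph{weight} is a smooth $\Ga_\infty$-invariant function $\varphi\ge0$ on
$N$. We also view it as a function on $X$ that does not depend on $t$. Let
$\|\varphi\|$ be the supremum of $\varphi$ and of its derivatives of order at
most $2$ along the fields $X_j$ and $\partial_u$. It is finite by
cocompactness, and
\begin{equation}\label{eq:lip}
|\varphi(z)-\varphi(z')|\ll\|\varphi\|\,\min\{1,\dC(z,z')\}\,.
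\end{equation}
Define
\[
E_\varphi(T,x)=\sum_{\ga\in\Ga_\infty\bs\Ga,\ t(\ga x)\ge1/T}\varphi(\ga x)\,,
\qquad
I(\varphi)=\frac1{4n\Vol(M)}\int_{\Ga_\infty\bs N}\varphi\,d\lambda\,.
\]
By \eqref{eq:lap}, we have $I(1)=\Vol(\Ga_\infty\bs\HB_1)/\Vol(M)$.

\begin{prop}\label{prop:horo}
For every weight $\varphi$, every $x\in X$ and every $T\ge1$,
\[
E_\varphi(T,x)=I(\varphi)\,T^n+
O\big(\|\varphi\|\,e^{d(x,\Ga x_0)}\,T^{n-\kappa}\big)\,.
\]
\end{prop}

\begin{proof}
We may assume that $\|\varphi\|=1$ and that $d=d(x,\Ga x_0)$ equals
$d(x,x_0)$. For $0<\eta\le1$, choose a smooth function $\psi\ge0$ supported in
$[0,\eta]$, with integral $1$ and $|\psi|,|\psi'|\ll\eta^{-2}$. For $r\ge0$
and $y\in X$, put
\[
F(r,y)=e^{-2nr}\sum_{\ga\in\Ga_\infty\bs\Ga}
\varphi(\ga y)\,\psi\big(r+b(\ga y)\big)\,.
\]
This is a smooth function on $M$, with compact support locally uniformly in
$r$. Primes will denote derivatives in $r$.

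\medskip\noindent\emph{The equation.}
The nonzero terms satisfy $e^{-2r}\le t(\ga y)\le e^{2-2r}$. By Lemma
\ref{lem:pack}, there are $O(e^{2nr})$ of them. Hence $F$, $F'$ and $\nabla F$
are $O(\eta^{-2})$, uniformly in $r$ and $y$. The function
$g=e^{-2nr}\psi(r+b)$ satisfies $g''+2n\,g'=(\partial_b^2-2n\,\partial_b)g$.
The other terms of $\Delta$ in \eqref{eq:lap} act only on $\varphi$, and carry
a factor $t$ or $t^2$. Therefore
\begin{equation}\label{eq:wave}
F''+2n\,F'-\Delta F=Q\,,\qquad\text{with }\;|Q|\ll\eta^{-2}e^{-2r}\,.
\end{equation}
By unfolding and \eqref{eq:lap}, the mean of $F(r,\cdot)$ over $M$ is
\[
\overline F=2n\,I(\varphi)\int\psi(\sigma)\,e^{-2n\sigma}\,d\sigma
=2n\,I(\varphi)+O(\eta)\,.
\]
It does not depend on $r$, so $U=F-\overline F$ also satisfies \eqref{eq:wave}.

\medskip\noindent\emph{The energy.}
With norms and scalar products taken in $L^2(M)$, let
\[
\mathcal E(r)=\|U'+nU\|_2^2+n^2\|U\|_2^2+\|\nabla U\|_2^2\,.
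\]
Substituting $U''+nU'=\Delta U-nU'+Q$ and using Green's formula, we get
\[
\mathcal E'=-2n\,\big(\|U'\|_2^2+\|\nabla U\|_2^2\big)
+2\,\langle U'+nU,\,Q\rangle\,.
\]
By Lemma \ref{lem:poinc}, $\mathcal E\ll\|U'\|_2^2+\|\nabla U\|_2^2$. As $M$
has finite volume, it follows that
$\mathcal E'\le-\theta\,\mathcal E+O(\eta^{-4}e^{-2r})$ for some
$\theta\in\,]0,1]$ depending only on $\Ga$. Since $\mathcal E(0)\ll\eta^{-4}$,
we obtain
\begin{equation}\label{eq:L2}
\|U(r,\cdot)\|_2^2\le\mathcal E(r)\ll\eta^{-4}e^{-\theta r}\,.
\end{equation}

\noindent\emph{The value at $x$.}
The function $\eta^2U(r,\cdot)$ is bounded and Lipschitz, with uniform
constants. Let $\mu=\eta^2|U(r,x)|$. Then $\eta^2|U|\ge\mu/2$ on a ball
centred at $x$ whose radius is at most $1$ and whose volume is $\gg\mu^{2n}$.
If $y$ and $\ga y$ both lie in $B(x,1)$, then $d(\ga x_0,x)\le d+2$. By
comparing volumes, this leaves $O(e^{2nd})$ choices for $\ga$. The map
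$B(x,1)\to M$ is thus at most $O(e^{2nd})$-to-one, and \eqref{eq:L2} gives
$\mu^{2n+2}\ll e^{2nd}e^{-\theta r}$. With $\theta_1=\theta/(2n+2)$, we
conclude that
\[
F(r,x)=2n\,I(\varphi)+O\big(\eta+\eta^{-2}e^{d-\theta_1r}\big)\,.
\]

\noindent\emph{The sharp count.}
For $\rho\ge0$, let
\[
J(\rho)=\int_0^\rho e^{2nr}F(r,x)\,dr=
\sum_{\ga\in\Ga_\infty\bs\Ga}\varphi(\ga x)\int_{b(\ga x)}^{\rho+b(\ga x)}\psi\,.
\]
By the previous step,
$J(\rho)=e^{2n\rho}\big(I(\varphi)+O(\eta+\eta^{-2}e^{d-\theta_1\rho})\big)$.
The last integral in the display lies in $[0,1]$. It vanishes if
$b(\ga x)<-\rho$, and it equals $1$ if $\eta-\rho\le b(\ga x)\le0$. By Lemma
\ref{lem:pack}, only $O(1)$ terms have $b(\ga x)>0$. Hence
\[
J(\rho)\le E_\varphi(e^{2\rho},x)\le J(\rho+\eta)+O(1)\,.
\]
We take $e^{2\rho}=T$ and $\eta=e^{-\theta_1\rho/3}$.
\end{proof}

\section{Counting and equidistribution of complex geodesic lines}
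\label{sec:lines}

In this section, we pass from horoballs to complex lines. We need the
classical fact that an asymptotic formula for a convex function may be
differentiated.

\begin{lemm}\label{lem:diff}
Let $f\ge0$ be nondecreasing on $]0,+\infty[$. Let $p\ge1$, $0<\kappa\le1$
and $|a|\ll A$. If $\int_0^Tf=aT^p+O(AT^{p-\kappa})$ for $T\ge1$, then
$f(T)=p\,aT^{p-1}+O(AT^{p-1-\kappa/2})$ for $T\geq1$.
\end{lemm}

\begin{proof}
Let $T\ge2$ and $\eta=\frac12T^{-\kappa/2}$. Then $f(T)$ lies between the
means of $f$ over $[T-\eta T,T]$ and $[T,T+\eta T]$. Both are
$p\,aT^{p-1}+O(AT^{p-1}(\eta+T^{-\kappa}/\eta))$. For $T\le2$, use
$0\le f(T)\le f(2)$.
\end{proof}

Let $D$ and $m^+$ be as in Theorem \ref{th:perp}, and put
$V=\Vol(\Ga_D\bs D)/m^+$. The symbol $\sum'$ denotes a sum over
representatives $D'$ of the $\Ga_\infty$-orbits of finite lines in
$\Ga\cdot D$. In it, we write $z=z(D')$, $R=R(D')$ and
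$m=|\Ga_\infty\cap\Ga_{D'}|^{-1}$. The group $\Ga_\infty\cap\Ga_{D'}$ is
finite, since it fixes the highest point of $D'$.

\begin{theo}\label{th:lines}
For every weight $\varphi$ and every $T\ge1$,
\[
\sideset{}{'}\sum_{R^2\ge1/T}m\,\varphi(z)=
\frac{n-1}{\pi}\,V\,I(\varphi)\,T^n+O\big(\|\varphi\|\,T^{n-\kappa}\big)\,.
\]
\end{theo}

\begin{proof}
\emph{Step 1.} Choose a continuous function $\beta\ge0$ on $N$, with compact
support, such that $\sum_{\ga\in\Ga_\infty}\beta\circ\ga=1$. Then
$E_\varphi(T,x)$ is the sum of $(\beta\varphi)(\ga x)$ over all $\ga\in\Ga$
with $\ga x\in\HB_{1/T}$. Integrating over a fundamental domain for $\Ga_D$ in
$D$, we get
\begin{equation}\label{eq:unfold}
\frac1{m^+}\int_{\Ga_D\bs D}E_\varphi(T,x)\,dx=
\sum_{D'\in\Ga\cdot D}\;\int_{D'\cap\HB_{1/T}}\beta\varphi\,.
\end{equation}
The surface $\Ga_D\bs D$ has finite area and curvature $-4$. At depth $\sigma$
in one of its cusps, the horocycle has length $O(e^{-2\sigma})$ and
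$d(x,\Ga x_0)\le\sigma+O(1)$. Hence $e^{d(x,\Ga x_0)}$ is integrable on
$\Ga_D\bs D$. By Proposition \ref{prop:horo}, the left hand side of
\eqref{eq:unfold} is $V I(\varphi)T^n+O(\|\varphi\|T^{n-\kappa})$.

The area element of a vertical line is $du\,dt/4t^2$. So the contribution of
the vertical lines to \eqref{eq:unfold} is $T$ times its value at $T=1$, and
is $O(\|\varphi\|T)$. Grouping the finite lines into $\Ga_\infty$-orbits
removes $\beta$, and leaves
\begin{equation}\label{eq:step1}
\sideset{}{'}\sum m\int_{D'\cap\HB_{1/T}}\varphi=
V I(\varphi)\,T^n+O\big(\|\varphi\|\,T^{n-\kappa}\big)\,.
\end{equation}

\noindent\emph{Step 2.} The function $k$ of Lemma \ref{lem:line} satisfies
\begin{equation}\label{eq:k}
k(y)=0\ \text{ for }y\le1\,,\qquad k(y)\ll y\ll k(2y)\ \text{ for }y\ge1\,.
\end{equation}
Applying \eqref{eq:step1} to $\varphi=1$ and $2T$, we therefore have
\begin{equation}\label{eq:apriori}
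\sideset{}{'}\sum_{R^2\ge1/T}m\,R^2\ll T^{n-1}\,.
\end{equation}
Replace $\varphi$ by the constant $\varphi(z)$ in each integral of
\eqref{eq:step1}. By \eqref{eq:lip} and Lemma \ref{lem:line}, the total error
is $\ll\|\varphi\|\,T\sum'_{R^2\ge1/T}m\,R^2\min\{1,R\}$. By
\eqref{eq:apriori}, the terms with $R\le T^{-1/4}$ contribute
$O(\|\varphi\|T^{n-1/4})$. By \eqref{eq:apriori} at $T^{1/2}$, the others
contribute $O(\|\varphi\|T^{(n+1)/2})$. Since $n\geq 2$, we obtain
\begin{equation}\label{eq:step2}
S(T):=\sideset{}{'}\sum m\,\varphi(z)\,k(R^2T)=
V I(\varphi)\,T^n+O\big(\|\varphi\|\,T^{n-\kappa}\big)\,.
\end{equation}

\noindent\emph{Step 3.} The function
$f(T)=\pi\sum'_{R^2\ge1/T}m\,\varphi(z)R^2$ is nondecreasing, and
$S(T)=\int_0^Tf$. By Lemma \ref{lem:diff}, we have
$f(T)=nV I(\varphi)T^{n-1}+O(\|\varphi\|T^{n-1-\kappa})$. The sum to be
estimated is exactly $\frac1\pi\,(Tf(T)-S(T))$.
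\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perp}]
After a conjugation, $H=\HB_1$. A line is disjoint from $H$ if and only if it
is finite with $R<1$, and its distance to $H$ is then $-\ln R$. We take
$\varphi=1$ in Theorem \ref{th:lines}, and subtract the sum for $T=1$ from the
sum for $T=e^{2\ell}$.
\end{proof}

\begin{rema}\label{rem:equi}
Let $\phi\ge0$ be smooth with compact support on $N$, and consider the weight
$\varphi=\sum_{\ga\in\Ga_\infty}\phi\circ\ga$. Then
$\int_{\Ga_\infty\bs N}\varphi\,d\lambda=\int_N\phi\,d\lambda$. The sum in
Theorem \ref{th:lines} becomes the sum of $\phi(z(D'))$ over all finite lines
$D'\in\Ga\cdot D$ with $R^2\ge1/T$, without multiplicities. So the points
$z(D')$ equidistribute, with an error term controlled by the $C^2$ norm of
$\phi$ and by its support.
\end{rema}

\section{Counting arithmetic chains in the hypersphere}\label{sec:chains}

In this section, $n=2$. We first collect the arithmetic data, and then prove
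Theorem \ref{th:chains}.

By Holzapfel's formula (see \cite[Chap.~5A]{Hol} and \cite[\S3]{Sto}), the
Euler characteristic of the orbifold $\Ga_K\bs X$ is
$\omega|D_K|^{5/2}\zeta_K(3)/(32\pi^3\zeta(3))$. The volume is $8\pi^2/3$
times the Euler characteristic when the holomorphic curvature is $-1$, hence
$\pi^2/6$ times it for our metric. Thus
\begin{equation}\label{eq:vol}
\Vol(\Ga_K\bs X)=\frac{\omega\,|D_K|^{5/2}\,\zeta_K(3)}{192\,\pi\,\zeta(3)}\,.
\end{equation}

An element of $\SU_q(\OK)$ fixing $\infty$ is upper triangular. It is the
product of a diagonal matrix $\operatorname{diag}(e,e^{-2},e)$, with
$e\in\OK^\times$, and an element of $\Heis_3(\OK)$. The diagonal matrix acts
by $(w,u)\mapsto(e^{-3}w,u)$. The elements of $\Heis_3(\OK)$ are the
translations by the points $(w_0,w)\in\OK^2$ with $\tr w_0=|w|^2$.

Let $j\in\{1,2\}$ be the index of $\tr\OK$ in $\ZZ$. The map
$w\mapsto|w|^2\bmod j$ is additive and onto. So the projection of
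$\Heis_3(\OK)$ to $\CC$ is a lattice of covolume $j|D_K|^{1/2}/2$. Since
$\OK\cap i\RR=\frac1j\sqrt{D_K}\,\ZZ$, the period in $u$ is $2|D_K|^{1/2}/j$.
Hence $\Heis_3(\OK)$ has covolume $|D_K|$ in $N$, and
\begin{equation}\label{eq:cusp}
[(\Ga_K)_\infty:\Heis_3(\OK)]=\frac{|\OK^\times|}\omega\,,\qquad
\lambda\big((\Ga_K)_\infty\bs N\big)=\frac{\omega\,|D_K|}{|\OK^\times|}\,.
\end{equation}

\begin{lemm}\label{lem:arith}
Let $C_0$ be an arithmetic chain, bounding the complex geodesic line $D$. Then
$G_D\bs D$ has finite area, and the infinite chains in $G\cdot C_0$ form
finitely many $G_\infty$-orbits.
\end{lemm}

\begin{proof}
Let $L$ be the projective line containing $C_0$, and $P\notin L$ the point
orthogonal to $L$. The group $\Lambda=(\Ga_K)_D$ acts on $D$ as a Fuchsian
group with a dense orbit in the boundary. It is therefore nonelementary, and
fixes no point of $L$. If $\Lambda$ fixed a point $P'\ne P$, it would fix the
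intersection of $L$ with the line $PP'$. So $P$ is its only fixed point. Since
$\Lambda$ consists of matrices over $K$, the point $P$ is invariant under
$\operatorname{Aut}(\CC/K)$, and is represented by a vector $v\in\OK^3$.

The stabiliser of $v$ in $\SU_q$ is a $\QQ$-form of $\SU(1,1)$. The integer
points of a semisimple $\QQ$-group form a lattice \cite{BH}, which gives the
first claim. An infinite chain in $G\cdot C_0$ is orthogonal to a vector
$(v_0,v_1,0)\in\OK^3$ with $|v_1|^2=q(v)$. It has equation
$w=\overline{v_0}/\overline{v_1}\in q(v)^{-1}\OK$, and there are finitely many
such values modulo the translations in $G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chains}]
By Lemma \ref{lem:arith}, we may ignore the infinite chains and apply Theorem
\ref{th:lines} to $\Ga=G$. Since $D$ has curvature $-4$, we have
$V=\Covol_G(C_0)/4n_0$. By Lemma \ref{lem:line}, a finite chain has diameter
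at least $\epsilon$ if and only if $R^2\ge1/T$, where $T=4\epsilon^{-2}$.
Hence
\begin{equation}\label{eq:chains}
\sideset{}{'}\sum_{2R\ge\epsilon}m\,\varphi(z)=
\frac{\Covol_G(C_0)}{2\pi\,n_0\Vol(G\bs X)}\;\epsilon^{-4}
\int_{G_\infty\bs N}\varphi\,d\lambda
+O\big(\|\varphi\|\,\epsilon^{-4+\kappa}\big)\,.
\end{equation}
The equidistribution claim follows from \eqref{eq:vol} and Remark
\ref{rem:equi}. For $\varphi=1$, Equations \eqref{eq:vol} and \eqref{eq:cusp}
give the stated count, but with the multiplicities $m$. It remains to show
that the orbits with $m\ne1$ are negligible.

If $m\ne1$, then $z$ is fixed by a nontrivial element of $G_\infty$, which
cannot be a translation. This element acts on $\CC$ by $w\mapsto e^{-3}w+w'$,
with $w'\in\OK$ and $e^{-3}\in\{-1,i,-i\}$. So the first coordinate of $z$
lies in $\frac12\OK$, and $m\ge\frac14$. Let $\chi\ge0$ be a smooth radial
function on $\CC$ with compact support and $\chi(0)=1$. For $0<\eta\le1$, the
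weight
\[
\varphi(w,u)=\sum_{p\in\frac12\OK}\chi\big((w-p)/\eta\big)
\]
is at least $1$ at all these centres. Its integral over $G_\infty\bs N$ is
$O(\eta^2)$, and $\|\varphi\|\ll\eta^{-2}$. By \eqref{eq:chains} with
$\eta=\epsilon^{\kappa/4}$, there are $O(\epsilon^{-4+\kappa/2})$ orbits with
$m\neq1$ and diameter at least $\epsilon$.
\end{proof}

\section{Counting rational points in the Heisenberg group}\label{sec:mertens}

In this section, which is not needed for the previous ones, we prove Theorem
\ref{th:mertens}. We take $n=2$ and $\Ga=\Ga_\mm$, so that
$\Ga_\infty=(\Ga_K)_\infty$, and we write $v_\infty=\lambda(\Ga_\infty\bs N)$.

By a theorem of Feustel and Zink (see \cite{Zin}), an isotropic point
$[a:\alpha:c]$ with coordinates in $\OK$ lies in $\Ga_K\cdot\infty$ if and
only if $a,\alpha,c$ generate a principal ideal. Therefore the map
$(a,\alpha,c)\mapsto[a:\alpha:c]$ is $|\OK^\times|$-to-one from
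$\mathcal T_\mm(s)$ onto the set of points $g\infty\neq\infty$, with
$g\in\Ga$, such that the lower left entry $c$ of $g$ satisfies $|c|^2\le s$.

\begin{proof}[Proof of Theorem \ref{th:mertens}]
Let $D=\partial\HB_1$, whose area element is $\frac12d\lambda$. For
$g\in\Ga-\Ga_\infty$, put $D'=gD$, $z=g\infty$ and $R=2/|c|$. After a
translation taking $z$ to $0$, the first column of $g$ is $(0,0,c)$. The
equation of $D'$ is then $t=|c\,w_0|^2$, that is,
\[
R^2t=(|w|^2+t)^2+u^2\,.
\]
Hence $t\le R^2$ on $D'$, and the projection of $D'$ lies within Cygan
distance $R$ of $z$. The isometric involution
$[z_0:z_1:z_2]\mapsto[z_2/|c|:z_1:|c|z_0]$ changes $t$ into $t/|c\,w_0|^2$. It
maps $D'\cap\HB_{1/T}$ to the subset $\{(|w|^2+1)^2+u^2\le R^2T\}$ of $D$.
With $v=|w|^2+1$, we see that $D'\cap\HB_{1/T}$ has area $k(R^2T)$, where now
\[
k(y)=\tfrac\pi2\,\Area\{(v,u)\in\RR^2\;:\;v\ge1,\ v^2+u^2\le y\}\,.
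\]

This function satisfies \eqref{eq:k}. The quotient $\Ga_D\bs D$ is compact,
with $V=v_\infty/2$. The horosphere $D$ itself takes the place of the vertical
lines, and contributes $O(\|\varphi\|)$ to \eqref{eq:unfold}. These are the
only facts used in Steps 1 and 2 of the proof of Theorem \ref{th:lines}. So
\eqref{eq:step2} holds, with $\sum'$ running over the $\Ga_\infty$-orbits of
horospheres $gD\ne D$:
\[
S(T)=A\,T^2+O\big(\|\varphi\|\,T^{2-\kappa}\big)\,,\qquad
A=\tfrac12\,v_\infty\,I(\varphi)\,.
\]

To remove $k$, we apply an Abel transform. Put $\rho=1/R=|c|/2$. By Fubini's
theorem,
\[
\int_0^{y^2}\frac{k(T/\rho^2)\,dT}{2\sqrt{y^2-T}}
=\frac\pi{2\rho^2}\iint_{v\ge\rho}(y^2-v^2-u^2)_+^{1/2}\,du\,dv
=\frac{\pi^2}{2\rho^2}\int_0^y\sigma\,(\sigma-\rho)_+\,d\sigma\,.
\]
Let $f(y)=\sum'_{\rho\le y}m\,\varphi(z)\,\rho^{-2}$. We sum the above
identity, and use $0\le S(T)\le S(1)$ for $T\le1$. For $y\ge1$, this gives
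\[
\frac{\pi^2}2\int_0^y\sigma\Big(\int_0^\sigma f\Big)\,d\sigma
=\int_0^{y^2}\frac{S(T)\,dT}{2\sqrt{y^2-T}}
=\frac8{15}\,A\,y^5+O\big(\|\varphi\|\,y^{5-\kappa}\big)\,.
\]
Two applications of Lemma \ref{lem:diff} yield
$f(y)=16\pi^{-2}Ay^2+O(\|\varphi\|y^{2-\kappa})$. Now
$\sum'_{\rho\le y}m\,\varphi(z)=y^2f(y)-2\int_0^y\sigma f(\sigma)\,d\sigma$.
Taking $y^2=s/4$, we obtain
\begin{equation}\label{eq:mertens}
\sideset{}{'}\sum_{|c|^2\le s}m\,\varphi(z)=
\frac{v_\infty}{32\,\pi^2\Vol(M)}\;s^2\int_{\Ga_\infty\bs N}\varphi\,d\lambda
+O\big(\|\varphi\|\,s^{2-\kappa}\big)\,.
\end{equation}

The group $\Heis_3(\OK)$ acts freely on $N$. So the $\Ga_\infty$-orbit of $z$
splits into $m\,[\Ga_\infty:\Heis_3(\OK)]$ orbits of $\Heis_3(\OK)$, and each
of these lifts to $|\OK^\times|$ orbits of triples. The count follows from
\eqref{eq:mertens} with $\varphi=1$, together with \eqref{eq:vol} and
\eqref{eq:cusp}. The equidistribution follows as in Remark \ref{rem:equi}.
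\end{proof}

\begin{rema}\label{rem:const}
We compare our constants with those in the arXiv version of \cite{PP1}, whose
Haar measure on $\Heis_3$ is $\lambda/2$. In place of the factors $96$,
$\frac{n-1}\pi$ and $\frac6\pi$ in our three counts, it has $2048$,
$\frac{4(n-1)}{(2n-1)\pi}$ and $\frac1{2\pi}$. The differences come from the
following normalisations in that text.
\begin{enumerate}
\item The mass of the Patterson measure has an extra factor $2n-1$. For $n=2$,
it is $\int_N((|w|^2+1)^2+u^2)^{-2}d\lambda=\pi^2/4$, and not $3\pi^2/4$.
\item The skinning measure of a complex line has an extra factor $4$.
\item Areas are multiplied by $4$, rather than divided by $4$, in passing from
curvature $-1$ to curvature $-4$.
\item The cusp volume gains a factor $4$ when it is reused for the chains.
\item The covolume of $\Ga_K$ has $48$ where \eqref{eq:vol} has $192$.
\end{enumerate}
Indeed, $2048\cdot3\cdot\frac14\cdot\frac1{16}\cdot\frac14\cdot4=96$ and
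$\frac1{2\pi}\cdot3\cdot4=\frac6\pi$.

As a numerical check, let $K=\QQ(i)$ and $\mm=\OK$. A direct enumeration gives
$4,4,8,32,16,8,32$ orbits of triples with $|c|^2=1,2,4,5,8,9,10$, hence $104$
orbits for $s=10$. The main term of Theorem \ref{th:mertens} is
$96s^2/\pi^4\approx98.6$, whereas the factor $\frac1{2\pi}$ would give about
$8.2$.
\end{rema}

\end{document}
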